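\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Explosion under transport noise]
{Stability of finite lifetimes and explosion for reaction diffusion systems with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60H50, 35K57, 35B44}

\begin{abstract}
We prove that transport noise cannot guarantee almost sure global existence for the mass action systems
\[
dv_i=(\nu_i\Delta v_i+f_i(v))\,dt+\sum_{j=1}^J\sigma_j\cdot\nabla v_i\circ d\beta_j
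\]
on the torus of dimension $d\ge2$. We construct a mass conserving, detailed balanced network without boundary equilibria, and an open set of smooth positive initial values, for which the solution explodes with positive probability whatever the smooth divergence free fields $\sigma_j$ are. For a fixed noise, suitable initial values bring this probability arbitrarily close to one. Hence the exceptional probability in the global existence theorem of Agresti, Kniely and Tang cannot be removed, and their noise has to depend on the size of the data.

The proof rests on an upper bound for the lifetime which is stable under perturbation of the diffusion operator. We also use this bound to show that transport noise can destroy global existence.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question whether random stirring can exclude, with probability one, the formation of singularities in chemical reaction diffusion systems. On $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, we consider
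\begin{equation}\label{SRD}\tag{SRD}
\begin{aligned}
dv_i&=(\nu_i\Delta v_i+f_i(v))\,dt+\sum_{j=1}^J\sigma_j\cdot\nabla v_i\circ d\beta_j,\\
v(0)&=v_0.
\end{aligned}
\end{equation}
Here $\nu_i>0$, $f$ is the mass action nonlinearity of a reaction network, and the $\beta_j$ are independent Brownian motions. The vector fields $\sigma_j$ are smooth and divergence free. We call any such finite family a \emph{transport noise}. For smooth positive $v_0$ there is a unique maximal solution, whose \emph{lifetime} we denote by $\tau$.

Without noise, control of the total mass yields global smooth solutions for quadratic $f$ \cite{FMT}, but not for faster growth \cite{PS97,PS23}. For networks of arbitrary order the entropy yields global renormalised solutions \cite{Fi}. A programme begun by Flandoli and Luo \cite{FL} and continued in \cite{FGL} uses transport noise to improve on the deterministic theory. For systems with mass control, Agresti \cite{Ag} proved that a suitable noise delays explosion beyond any given time with high probability.

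The strongest result for \eqref{SRD} is due to Agresti, Kniely and Tang \cite[Theorem 1.1]{AKT}. Fix a complex balanced network without boundary equilibria, a bound for $\|v_0\|_\infty$, a compact set of positive conserved masses, and $\eps>0$. Then there is a transport noise such that
\[
\P(\tau=\infty)>1-\eps
\]
for all initial values within these bounds. This leaves open whether $\eps=0$ can be achieved, and whether one noise can serve for initial values of all sizes. We answer both questions in the negative, in every dimension $d\ge 2$.

These questions are related to the work of Kunze and van Neerven \cite{KvN}. They show that maximal solutions depend continuously on the operator and the nonlinearities up to the exit times
\[
\rho^{(r)}=\inf\{t>0:\|v(t)\|>r\},
\]
and they estimate the lifetime through these times. In Lagrangian coordinates a transport noise is just a random perturbation of the operator, and with positive probability this perturbation is small. However, continuous dependence controls only one level $r$ at a time, so that it makes the lifetime merely lower semicontinuous. For this reason a deterministic singularity would not by itself decide the question. We need a bound for $\rho^{(r)}$ which is uniform both in $r$ and in the perturbation.

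We obtain it by applying continuous dependence to a part of the system which does not explode. The difference of two concentrations solves a linear equation, and the region where it is negative shrinks to a point in a stable way. The reactions trap a fast species inside this region and release it outside, which forces explosion no later than the moment at which the region disappears. To prove this we use a device resembling one in \cite[Section 4]{KvN}: terms that cannot be estimated pointwise are collected in a convolution, and a maximum principle is applied to the remainder.

Several other ingredients have precedents. Concentration of mass by a rough diffusivity underlies the examples of Pierre and Schmitt \cite{PS97,PS23}. Encoding a signed quantity by two annihilating species is standard in chemical computation \cite{OK}, and the comparison of heat kernels with different diffusivities appears in \cite{MP}. De Bouard and Debussche \cite{dBD} used controllability to prove explosion for stochastic Schr\"odinger equations. The closest result for transport noise that we know of is due to Mayorcas and Toma\v sevi\'c \cite{MT}, who prove explosion for a Keller--Segel model by a second moment argument.

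Section \ref{s.life} contains the network and the pathwise lifetime estimate. In Section \ref{s.noise} we deduce the main result, Theorem \ref{t.main}. In Section \ref{s.induced} we find initial values whose deterministic solution is global, but which explode with positive probability once noise is added. The appendix constructs a subsolution.

We write $r^\pm=\max\{\pm r,0\}$ and equip matrices with the operator norm. The closed ball of radius $\frac14$ about $0\in\T^d$ is denoted by $\B$. Throughout, $\nu=\frac1{2d}$ and $n=d+4$.

\section{Lifetime estimates under perturbation of the operator}\label{s.life}

In this section we study the deterministic problem
\begin{equation}\label{RD}\tag{RD}
\partial_tu_i=\nu_i\cL u_i+f_i(u),\qquad u(0)=u_0,
\end{equation}
where $\cL w=\operatorname{div}(a(t,x)\nabla w)$. The standing assumption on the coefficient is:
\begin{itemize}
\item[(A1)] The matrices $a(t,x)$ are symmetric and positive definite, and for every $j$ the map $t\mapsto a(t,\cdot)\in C^j(\T^d)$ is locally H\"older continuous.
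\end{itemize}
For mass action kinetics and smooth positive $u_0$, problem \eqref{RD} has a unique maximal classical solution. It is positive and smooth in space, and it is unbounded on $[0,\tau)$ if its lifetime $\tau$ is finite.

We shall use Aronson's estimates \cite{Ar,FS}. There is $c_0\in(0,1)$, depending only on $d$, with the following property. If $\frac12I\le a\le2I$ and $\mu>0$, the fundamental solution $\Gamma_\mu$ of $\partial_t-\mu\cL$ on $\R^d$ satisfies, with $h=\mu(t-t')>0$,
\begin{equation}\label{aronson}
c_0h^{-d/2}e^{-|x-y|^2/(c_0h)}\le\Gamma_\mu(t,x;t',y)\le c_0^{-1}h^{-d/2}e^{-c_0|x-y|^2/h}.
\end{equation}
We write $\Gamma_\mu*g$ for the periodic solution with source $g$ and initial value $0$.

\subsection{The network}

There are seven species, and we use the same letters for their concentrations: $u=(A,B,W,Y,P,N,Z)$. The reactions and their net rates are
\begin{align*}
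kA+P&\rightleftharpoons(k-2)B+2W+P,& F_1&=\kappa_1P(A^k-B^{k-2}W^2),\\
kB+N&\rightleftharpoons(k-2)A+2W+N,& F_2&=\kappa_2N(B^k-A^{k-2}W^2),\\
mA+P+N&\rightleftharpoons Z,& F_3&=A^mPN-Z,\\
mW&\rightleftharpoons Y,& F_4&=W^m-Y,\\
A&\rightleftharpoons W,& F_5&=A-W.
\end{align*}
Thus
\begin{equation}\label{f}
\begin{aligned}
f_A&=-kF_1+(k-2)F_2-mF_3-F_5,&\quad f_Y&=F_4,\\
f_B&=(k-2)F_1-kF_2,& f_P&=f_N=-F_3,\\
f_W&=2F_1+2F_2-mF_4+F_5,& f_Z&=F_3.
\end{aligned}
\end{equation}
The species $A$ and $B$ have diffusivities $\nu_A$ and $\nu_B$. All others have diffusivity $\nu$. The constants are supplied by the next lemma, which is proved in the appendix. For $s\ge0$ and $x\in\R^d$ put
\[
Q=s+|x|^2,\qquad\Psi_0=|x|^2-s.
\]

\begin{lem}\label{l.sub}
There exist an integer $k\ge4$, positive constants $\kappa_1,\kappa_2,\nu_A,\nu_B,c,C_0$ with $\nu_A\le c_0^2\nu$, and continuous functions $\uA,\uB$ on $(0,\infty)\times\R^d$ with the following properties. Put
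\[
\lambda=\tfrac2{k-1},\quad\theta=\tfrac{k-2}k,\quad J_1=k\kappa_1\Psi_0^+\uA^k,\quad J_2=k\kappa_2\Psi_0^-\uB^k.
\]
\begin{enumerate}
\item We have $C_0^{-1}Q^{-\lambda}\le\uA\le C_0Q^{-\lambda}$ and $0\le\uB\le C_0Q^{-\lambda}$.
\item Where they are positive, $\uA$ and $\uB$ are of class $C^2$, and their spatial derivatives of order $j\le2$ are bounded by $C_0Q^{-\lambda-j/2}$.
\item We have, the second inequality being asserted on $\{\uB>0\}$,
\begin{align*}
(-\partial_s-\nu_A\Delta)\uA&\le-J_1+\theta J_2-cQ^{-1-\lambda},\\
(-\partial_s-\nu_B\Delta)\uB&\le\theta J_1-J_2-cQ^{-1-\lambda}.
\end{align*}
\end{enumerate}
\end{lem}

We fix these objects. We then fix exponents $q,q_1$ and an integer $m$ such that
\begin{equation}\label{exps}
\frac{d+2}2<q<q_1<\frac{d+2}{2(1-\lambda)},\qquad m\ge kq,\qquad\frac1{q_1}+\frac2m\le\frac1q.
\end{equation}
This completes the definition of the system.

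Let $S\subseteq\R^7$ be the span of the five reaction vectors. A \emph{positive class} is a set $(\bar u+S)\cap[0,\infty)^7$ with $\bar u\in(0,\infty)^7$. A \emph{boundary equilibrium} is a zero of $f$ which lies in a positive class and has a vanishing coordinate.

\begin{lem}\label{l.net}
The network is detailed balanced, and in particular complex balanced. It conserves mass and has no boundary equilibria.
\end{lem}

\begin{proof}
All $F_r$ vanish at $(1,\dots,1)$, which is detailed balance. The reactions conserve
\[
P+Z,\qquad N+Z,\qquad A+B+W+mY+mZ.
\]
The sum of these is a total mass with strictly positive weights.

Let $u$ be a zero of $f$ in a positive class. Then the three quantities are positive and $F_3=F_4=0$. If $A=0$, then $Z=0$ and hence $N>0$. Now $f_A=0$ forces $B=W=0$, so that $Y=0$ and the third quantity vanishes. Therefore $A>0$. If $Z=0$, then $PN=0$ and one of the first two quantities vanishes. Therefore $Z,P,N>0$. Finally, $W=0$ would give $f_W>0$, and $B=0$ would give $f_B>0$. Also $Y=W^m>0$.
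\end{proof}

\subsection{The lifetime estimate}

Fix $\psi\in C^\infty(\T^d)$ which equals $|x|^2$ on $\B$ and is positive elsewhere. For $T,\eta\in(0,1]$, let $\cO_{T,\eta}$ be the set of smooth positive $u_0=(A,B,W,Y,P,N,Z)$ satisfying:
\begin{itemize}
\item[(D1)] $A,B>6C_0(T+|x|^2)^{-\lambda}$ on $\B$;
\item[(D2)] $\|P-N-\psi+T\|_{C^n}<\eta T$;
\item[(D3)] $\|u_0\|_{L^1}<M$ and $\|P+N+Z\|_\infty<M$.
\end{itemize}
This set is open in the $C^n$ topology. Since $2\lambda<d$, we can fix $M$, independently of $T$ and $\eta$, so that it contains
\begin{equation}\label{data}
A=B=7C_0(T+\psi)^{-\lambda},\quad P=1+\psi,\quad N=1+T,\quad W=Y=Z=1.
\end{equation}

\begin{thm}\label{t.life}
There exist $\eta>0$ and $T_*>0$ with the following property. Let $0<T\le T_*$ and $u_0\in\cO_{T,\eta}$, and assume (A1) and
\begin{equation}\label{close}
\sup_{t\le2T}\|a(t)-I\|_{C^n}\le\eta.
\end{equation}
Then the lifetime of the solution of \eqref{RD} satisfies $\tau<2T$.
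\end{thm}

\begin{rem}
No quantitative regularity of $a$ in time is required. This is what makes the theorem applicable to noise of any intensity.
\end{rem}

We prepare the proof with two lemmas. In the rest of this section we assume (A1), \eqref{close}, $u_0\in\cO_{T,\eta}$ and $T\le\eta\le\frac12$. Constants $C$, and those implied by $O(\cdot)$, are independent of $a$, $u_0$, $T$ and $\eta$.

By \eqref{f}, the function $\Psi=P-N$ solves the linear equation $\partial_t\Psi=\nu\cL\Psi$. We use this equation to define it for all times.

\begin{lem}\label{l.clock}
If $\eta$ is small enough, there are $t_0\in(T/2,2T)$ and $x_0\in\B$ with $|x_0|\le CT$ such that, on $[0,t_0]\times\B$,
\[
|\Psi(t,x)-\Psi_0(t_0-t,x-x_0)|\le C\eta\,Q(t_0-t,x-x_0).
\]
\end{lem}

\begin{proof}
The energy estimate, (D2) and \eqref{close} give $\|\Psi(t)\|_{H^n}\le C$ for $t\le2T$. Thus $\partial_t\Psi$ is bounded in $H^{n-2}\hookrightarrow C^2$, and
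\[
\|\Psi(t)-\psi+T\|_{C^2}\le CT.
\]
On $[0,2T]\times\B$ it follows that
\[
\nabla\Psi=2x+O(T),\qquad\nabla^2\Psi=2I+O(T),\qquad\partial_t\Psi=\nu\cL\Psi=1+O(\eta).
\]
For small $\eta$, therefore, $\Psi(t,\cdot)$ is strictly convex on $\B$ and has an interior minimiser of size $O(T)$. By (D2) its minimum equals $-T(1+O(\eta))+t(1+O(\eta))$. The minimum thus vanishes at some $t_0\in(T/2,2T)$. Let $x_0$ be the minimiser at that time. Taylor's formula gives $\Psi(t_0,x)=(1+O(T))|x-x_0|^2$, and it remains to integrate $\partial_t\Psi$ from $t$ to $t_0$.
\end{proof}

From now on $Q$, $\Psi_0$, $\uA$, $\uB$, $J_1$ and $J_2$ are evaluated at $(t_0-t,x-x_0)$. Outside $\B$ we define $Q$ using the distance on $\T^d$. Put $R=\min\{P,N\}$, so that
\begin{equation}\label{PN}
P=\Psi^++R,\qquad N=\Psi^-+R,\qquad R^2\le PN.
\end{equation}
The error terms will be controlled by
\[
g=RA^k+RW^k+Q^{-1+\lambda}W^2.
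\]

\begin{lem}\label{l.conv}
Suppose that $\tau>t_0$. Then, on $[0,t_0)\times\T^d$, we have $P,N,Z\le M$ and
\[
\Gamma_{\nu_A}*g+\Gamma_{\nu_B}*g+\Gamma_{\nu_A}*(A^mPN)\le C.
\]
\end{lem}

\begin{proof}
Both $P+Z$ and $N+Z$ solve $\partial_tw=\nu\cL w$. The maximum principle and (D3) give the first assertion. Conservation of mass gives $\|u(t)\|_{L^1}\le C$. Integrating the equations for $Y$ and $Z$, we obtain
\[
\int_0^{t_0}\!\!\int_{\T^d}\big(W^m+A^mPN\big)\,dx\,dt\le C.
\]
Since $q>2$, $kq\le m$ and $R\le M$, we have
\[
(RA^k)^q\le CR^2(1+A^m)\le C(1+A^mPN),\qquad(RW^k)^q\le C(1+W^m).
\]
By \eqref{exps}, $Q^{-1+\lambda}$ is bounded in $L^{q_1}((0,t_0)\times\T^d)$, and H\"older's inequality bounds $Q^{-1+\lambda}W^2$ in $L^q$. Hence $\|g\|_{L^q}\le C$. As $q>(d+2)/2$, the upper estimate in \eqref{aronson} bounds both convolutions of $g$.

Duhamel's formula for $Z$ gives
\[
\Gamma_\nu*(A^mPN)\le Z+\Gamma_\nu*Z\le2M.
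\]
Finally, $\nu_A\le c_0^2\nu$ and \eqref{aronson} imply $\Gamma_{\nu_A}\le C\,\Gamma_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.life}]
Suppose that $\tau>t_0$. We work on the cylinder $[0,t_0)\times\B$. For small $\eta$ we have $|x_0|\le\min\{\frac18,\sqrt T\}$, and $Q\le1$ on the cylinder.

\emph{Step 1} -- Let $E\ge1$, and consider a point at which $A\ge\uA-E$ and $B\ge\uB-E$. Put
\[
\mathscr E=g+\eta Q^{-1-\lambda}+E^kQ^{-1}.
\]
We claim that there is a constant $C_1$, independent also of $E$, such that at this point
\begin{align}
A\le\uA\quad&\Longrightarrow\quad f_A\ge-J_1+\theta J_2-mA^mPN-C_1\mathscr E,\label{fA}\\
B\le\uB\quad&\Longrightarrow\quad f_B\ge\theta J_1-J_2-C_1\mathscr E.\label{fB}
\end{align}
Discarding nonnegative terms in \eqref{f} gives
\begin{align*}
f_A&\ge-k\kappa_1PA^k+(k-2)\kappa_2(NB^k-NA^{k-2}W^2)-mA^mPN-A,\\
f_B&\ge-k\kappa_2NB^k+(k-2)\kappa_1(PA^k-PB^{k-2}W^2).
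\end{align*}
By Lemma \ref{l.clock}, $|\Psi^\pm-\Psi_0^\pm|\le C\eta Q$, and in particular $\Psi^\pm\le CQ$. We use this together with \eqref{PN}, Lemma \ref{l.sub}(1) and the identity $\lambda(k-1)=2$.

By convexity, $A^k\ge\uA^k-kE\uA^{k-1}$, and likewise for $B$. The gain terms therefore satisfy
\[
PA^k\ge\Psi^+A^k\ge\Psi_0^+\uA^k-C\mathscr E,\qquad NB^k\ge\Psi^-B^k\ge\Psi_0^-\uB^k-C\mathscr E.
\]
If $A\le\uA$, then $A\le CQ^{-1}$ and
\begin{align*}
PA^k&\le\Psi_0^+\uA^k+C\eta Q^{-1-\lambda}+RA^k,\\
NA^{k-2}W^2&\le CQ^{-1+\lambda}W^2+R(A^k+W^k).
\end{align*}
This proves \eqref{fA}. If $B\le\uB$, then in the same way
\begin{align*}
NB^k&\le\Psi_0^-\uB^k+C\eta Q^{-1-\lambda}+RB^k,\\
PB^{k-2}W^2&\le CQ^{-1+\lambda}W^2+R(B^k+W^k).
\end{align*}
In this case $B\le\uB\le C\uA\le C(A+E)$, so $RB^k\le CRA^k+CE^k\le C\mathscr E$. This proves \eqref{fB}.

\emph{Step 2} -- We choose the remaining constants. By \eqref{close} and Lemma \ref{l.sub}(2), after enlarging $C_1$ we have
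\begin{equation}\label{op}
\nu_A|(\cL-\Delta)\uA|\le C_1\eta Q^{-1-\lambda},\qquad\nu_B|(\cL-\Delta)\uB|\le C_1\eta Q^{-1-\lambda},
\end{equation}
the latter where $\uB>0$. Fix $\eta$ so small that also $4C_1\eta\le c$.

On $\partial\B$ we have $Q\ge\frac1{64}$, so that $\uA,\uB<L:=64C_0$ there. With a constant $L'>0$ to be specified, define
\begin{align*}
e_A&=L+L't+\Gamma_{\nu_A}*(C_1g+mA^mPN),\\
e_B&=L+L't+\Gamma_{\nu_B}*(C_1g).
\end{align*}
The sources are locally H\"older continuous for $t<t_0$, so these are classical solutions of the corresponding linear equations. By Lemma \ref{l.conv} the convolutions are at most a constant $C_2$. Put $E=L+C_2+1$, choose $L'$ such that
\begin{equation}\label{Lprime}
\tfrac c2r^{-1-\lambda}-C_1E^kr^{-1}+L'>0\quad\text{for all }r>0,
\end{equation}
and set $T_*=\min\{\eta,1/(2L')\}$. For $T\le T_*$ we then have $L\le e_A,e_B\le E$.

\emph{Step 3} -- We show that
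\[
w_A=A-\uA+e_A\quad\text{and}\quad w_B=B-\uB+e_B
\]
are positive on the cylinder. They are positive on $\partial\B$ by the choice of $L$. At $t=0$ we have
\[
T+|x|^2\le3T+2|x-x_0|^2\le6Q,
\]
so they are positive there by (D1).

If the assertion fails, there is a first time at which one of the two functions vanishes, at an interior point of $\B$. At that point $A\ge\uA-E$ and $B\ge\uB-E$.

Suppose that $w_A$ vanishes. Then $A\le\uA$, and $(\partial_t-\nu_A\cL)w_A\le0$ by minimality. On the other hand, Lemma \ref{l.sub}(3), \eqref{fA}, \eqref{op} and \eqref{Lprime} give
\[
(\partial_t-\nu_A\cL)w_A\ge(c-2C_1\eta)Q^{-1-\lambda}-C_1E^kQ^{-1}+L'>0.
\]
Suppose next that $w_B$ vanishes. Then $\uB=B+e_B>0$, so Lemma \ref{l.sub} applies near the point, and \eqref{fB} leads to the same contradiction.

We conclude that $A(t,x_0)\ge C_0^{-1}(t_0-t)^{-\lambda}-E$ for all $t<t_0$. This is incompatible with $\tau>t_0$. Hence $\tau\le t_0<2T$.
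\end{proof}

\section{Application to equations with transport noise}\label{s.noise}

We now consider \eqref{SRD} for the network and the diffusivities of Section \ref{s.life}. We fix $\eta$ and $T_*$ as in Theorem \ref{t.life} and write $\cO_T=\cO_{T,\eta}$. None of these objects depends on the noise.

Let $\phi_t$ be the stochastic flow defined by
\[
d\phi_t(x)=-\sum_{j=1}^J\sigma_j(\phi_t(x))\circ d\beta_j(t),\qquad\phi_0(x)=x.
\]
We use two classical facts.
\begin{itemize}
\item[(F1)] The $\phi_t$ are smooth volume preserving diffeomorphisms, and $t\mapsto\phi_t$ is locally H\"older continuous in every $C^j$. For $\delta\ge0$ the flow $(\phi_{\delta+t}\circ\phi_\delta^{-1})_{t\ge0}$ is a copy of $\phi$, independent of the noise up to time $\delta$. See \cite[Chapter 4]{Ku}.
\item[(F2)] Let $h:[0,t_1]\to\R^J$ be piecewise constant, and let $\phi^h$ be the flow of the vector field $-\sum_jh_j(t)\sigma_j$. Then for all $l\in\mathbb N$ and $\zeta>0$,
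\[
\P\Big(\sup_{t\le t_1}\|\phi_t-\phi_t^h\|_{C^l}<\zeta\Big)>0.
\]
This is the support theorem for flows; see \cite[Section 5.7]{Ku} or \cite[Chapter 19]{FV}.
\end{itemize}

By the It\^o--Wentzell formula \cite[Section 3.3]{Ku}, a spatially smooth process $v$ solves \eqref{SRD} if and only if $u(t)=v(t)\circ\phi_t$ solves \eqref{RD} pathwise with $u_0=v_0$ and
\begin{equation}\label{a}
a(t)=(D\phi_t)^{-1}(D\phi_t)^{-\top}.
\end{equation}
Here $(\Delta v)\circ\phi_t=\operatorname{div}(a\nabla u)$ because $\phi_t$ preserves volume. By (F1), condition (A1) holds almost surely. Thus \eqref{SRD} has a unique maximal solution, with the same lifetime and supremum norm as $u$. By uniqueness, it is the solution considered in \cite{Ag,AKT}.

\begin{thm}\label{t.main}
Let $d\ge2$. For every transport noise the following assertions hold.
\begin{enumerate}
\item For all $0<T\le T_*$ and all $v_0\in\cO_T$ we have $\P(\tau<2T)>0$.
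\item We have
\[
\lim_{T\downarrow0}\ \inf_{v_0\in\cO_T}\P(\tau<2T)=1.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega_T$ be the event that the coefficient \eqref{a} satisfies \eqref{close}. By Theorem \ref{t.life}, on $\Omega_T$ we have $\tau<2T$ for all $v_0\in\cO_T$ simultaneously. For some $\zeta>0$, the event $\Omega_T$ contains
\[
\Big\{\sup_{t\le2T}\|\phi_t-\mathrm{id}\|_{C^{n+1}}<\zeta\Big\}.
\]
By (F2) with $h=0$ this set has positive probability, which gives (1). By path continuity its probability tends to $1$ as $T\downarrow0$, which gives (2).
\end{proof}

\begin{rem}
By Lemma \ref{l.net}, the theorem of \cite{AKT} applies to our network. Part (1) shows that it fails for $\eps=0$, even if the noise may be adapted to a single initial value. The initial values \eqref{data} have their means in a compact subset of $(0,\infty)^7$, and their entropies are bounded uniformly in $T$. Part (2) thus shows that bounds on mass and entropy cannot replace the bound on $\|v_0\|_\infty$, for any $\eps<1$. Since mass is conserved, the exceptional probability in \cite{Ag} cannot be removed either.
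\end{rem}

\begin{rem}
The reaction orders $k$ and $m$ are large and depend on $d$. We make no assertion about particular networks of low order. We also do not treat spatially rough noise, for which the flow transformation is not available.
\end{rem}

\section{Explosion induced by transport noise}\label{s.induced}

In this section we assume that the noise contains enough shear flows:
\begin{itemize}
\item[(S)] There are a basis $e_1,\dots,e_d$ of $\R^d$ and vectors $\xi_l\in\mathbb Z^d\setminus\{0\}$ with $e_l\cdot\xi_l=0$ such that each field $e_l\cos(2\pi\xi_l\cdot x)$ lies in the span of $\sigma_1,\dots,\sigma_J$.
\end{itemize}
The Fourier noises of \cite{Ag,AKT} satisfy (S) as soon as two non-parallel modes are active.

\begin{thm}\label{t.induced}
Assume (S), and let $0<T\le T_*$ and $u_*\in\cO_T$. There is a smooth volume preserving diffeomorphism $\gamma$ such that, for $v_0=u_*\circ\gamma$:
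\begin{enumerate}
\item the solution without noise is global and converges uniformly to a positive equilibrium;
\item the solution of \eqref{SRD} satisfies $\P(\tau<\infty)>0$.
\end{enumerate}
\end{thm}

The first assertion depends on the following lemma, in which continuity of solutions up to exit times is used as in \cite[Section 2]{KvN}. The principle that mixing suppresses singularities is well known; see for instance \cite{IXZ}.

\begin{lem}\label{l.mixed}
Let $(u_0^j)$ be a uniformly bounded sequence of smooth positive initial values with common mean $\bar u$, and suppose that $u_0^j\rightharpoonup\bar u$ in $L^2$. For large $j$, the solution $u^j$ of \eqref{RD} with $a=I$ is global and converges uniformly to a positive equilibrium.
\end{lem}

\begin{proof}
Write the reactions as $\alpha_r\rightleftharpoons\alpha_r'$, so that $F_r=\kappa_r(u^{\alpha_r}-u^{\alpha_r'})$ with $\kappa_3=\kappa_4=\kappa_5=1$. Put $D=\operatorname{diag}(\nu_i)$.

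\emph{Step 1} -- Let $U$ solve $U'=f(U)$ with $U(0)=\bar u$. It is positive and bounded. We recall the classical argument \cite{HJ} for its convergence. We have
\[
\frac d{dt}\sum_iU_i(\log U_i-1)\le-4\sum_r\kappa_r\big(\sqrt{U^{\alpha_r}}-\sqrt{U^{\alpha_r'}}\big)^2.
\]
The right-hand side is integrable and uniformly continuous in time. Hence all $F_r$ vanish at every limit point of $U$. By Lemma \ref{l.net} such points are positive. For two of them, $w$ and $w'$, we have $w-w'\in S$ and $\log w-\log w'\perp S$, which forces $w=w'$. Thus $U(t)$ converges to a positive equilibrium $u_\infty$.

\emph{Step 2} -- Let $X$ be the space of $w\in C(\T^d;\R^7)$ whose mean lies in $S$. The affine space $u_\infty+X$ is invariant and contains the $u_0^j$. The linearisation $D\Delta+f'(u_\infty)$ is symmetric in $L^2$ with weights $1/u_{\infty,i}$, and its quadratic form is
\[
-\sum_i\frac{\nu_i}{u_{\infty,i}}\int|\nabla w_i|^2-\sum_r\kappa_ru_\infty^{\alpha_r}\int\Big((\alpha_r'-\alpha_r)\cdot\frac w{u_\infty}\Big)^2.
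\]
The form vanishes only for constant $w$ with $w/u_\infty\perp S$, and on $X$ this means $w=0$. The linearisation is sectorial on $X$ with compact resolvent, so its spectrum consists of negative eigenvalues bounded away from $0$. By the principle of linearised stability \cite[Section 9.1]{Lu}, there is $\zeta>0$ such that solutions starting in $u_\infty+X$ within distance $\zeta$ of $u_\infty$ are global and converge to $u_\infty$.

\emph{Step 3} -- Choose $t_2>0$ with $|U(t_2)-u_\infty|<\zeta/2$, and choose
\[
r>1+\sup_j\|u_0^j\|_\infty+\sup_t|U(t)|.
\]
Replace $f$ by a bounded Lipschitz function which agrees with it on the ball of radius $r$. Let $\tilde u^j$ be the resulting global solutions. They remain in this ball up to a time $t_1\in(0,t_2)$ which is independent of $j$.

The functions $\omega_j(t)=\|e^{tD\Delta}(u_0^j-\bar u)\|_\infty$ are uniformly bounded. By weak convergence they tend to $0$ uniformly on $[t',\infty)$ for each $t'>0$. Gronwall's lemma gives, for $t\le t_2$,
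\[
\|\tilde u^j(t)-U(t)\|_\infty\le\omega_j(t)+C\int_0^{t}\omega_j(t')\,dt'.
\]
Hence $\tilde u^j\to U$ uniformly on $[t_1,t_2]\times\T^d$. For large $j$, the function $\tilde u^j$ does not leave the ball before time $t_2$. It therefore equals $u^j$ on $[0,t_2]$, and Step 2 applies to $u^j(t_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.induced}]
\emph{Proof of (1)} -- Let $\mathscr G$ be the group generated by the flows of the fields in the span of the $\sigma_j$. Let $\mathscr M$ be the weak closure in $L^2$ of $\{u_*\circ\gamma:\gamma\in\mathscr G\}$. Composition with an element of $\mathscr G$ is unitary, so it leaves $\mathscr M$ invariant.

By (S), the group contains the maps $\gamma_t(x)=x+te_l\cos(2\pi\xi_l\cdot x)$. Composition with $\gamma_t$ multiplies the Fourier mode $e^{2\pi ip\cdot x}$ by
\[
\exp\big(2\pi it\,(p\cdot e_l)\cos(2\pi\xi_l\cdot x)\big).
\]
If $p\cdot e_l\ne0$, this factor tends weakly to $0$ as $t\to\infty$, by the Riemann--Lebesgue lemma. Hence $\mathscr M$ is invariant under the projection onto the modes with $p\cdot e_l=0$. Applying these projections for $l=1,\dots,d$ shows that the mean of $u_*$ belongs to $\mathscr M$. The weak topology is metrisable on bounded sets, so Lemma \ref{l.mixed} provides $\gamma\in\mathscr G$ for which (1) holds.

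\emph{Proof of (2)} -- There is a piecewise constant $h$ on $[0,1]$ with $\phi_1^h=\gamma$. Put $l=n+d+4$. For $\delta,\zeta>0$, the event
\[
\Omega'=\Big\{\sup_{t\le\delta}\|\phi_t-\phi^h_{t/\delta}\|_{C^l}<\zeta\Big\}
\]
has positive probability, by (F2) applied to $\delta^{-1}h(\cdot/\delta)$.

For small $\zeta$, on $\Omega'$ the coefficient \eqref{a} is uniformly elliptic and bounded in $C^{l-1}$ on $[0,\delta]$, with constants independent of $\delta$ and $\zeta$. The energy estimate in the algebra $H^{l-1}$ shows that, for small $\delta$, the solution $u$ of \eqref{RD} lives beyond time $\delta$ and is bounded in $H^{l-1}$ on $[0,\delta]$, uniformly in $\delta$ and $\zeta$. The equation then bounds $\partial_tu$ in $H^{l-3}\hookrightarrow C^n$, whence $\|u(\delta)-v_0\|_{C^n}\le C\delta$.

It follows that $v(\delta)=u(\delta)\circ\phi_\delta^{-1}$ tends to $v_0\circ\gamma^{-1}=u_*$ in $C^n$ as $\delta,\zeta\downarrow0$, uniformly on $\Omega'$. Since $\cO_T$ is open, we can fix $\delta$ and $\zeta$ such that $v(\delta)\in\cO_T$ on $\Omega'$.

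Let $\Omega''$ be the event $\Omega_T$ from the proof of Theorem \ref{t.main}, formed with the flow $\phi_{\delta+t}\circ\phi_\delta^{-1}$. It has positive probability, and by (F1) it is independent of $\Omega'$. On $\Omega'\cap\Omega''$, Theorem \ref{t.life} gives $\tau<\delta+2T$.
\end{proof}

\appendix

\section{A self-similar subsolution}

Here we prove Lemma \ref{l.sub}. We first treat the limiting case in which $A$ does not move and $B$ diffuses infinitely fast, and then perturb.

We write $\partial_t=-\partial_s$ and $H=([0,\infty)\times\R^d)\setminus\{0\}$. A function $w$ is \emph{homogeneous of degree} $\mu$ if $w(r^2s,rx)=r^{2\mu}w(s,x)$ for all $r>0$. By compactness of $H\cap\{Q=1\}$, a continuous positive function on $H$ which is homogeneous of degree $\mu$ is comparable to $Q^\mu$.

\begin{proof}[Proof of Lemma \ref{l.sub}]
\emph{Step 1} -- Choose $\delta\in(0,1)$ and $r_1>1$ such that
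\[
(1+\delta)^3<\frac d{d-1},\qquad I_1:=\int_1^{r_1}r^{1-d}\,dr>\frac1{d-1}.
\]
As $k\to\infty$ we have $\lambda\to0$ and $\theta\to1$. We can therefore fix $k\ge4$ with
\begin{gather}
d\theta(1+\delta)^{-3}>d-1,\label{k1}\\
\delta^{-\lambda}+\Big(2\lambda\delta^{-1-\lambda}-\theta(d-1)\big(\tfrac2{25}\big)^\lambda\Big)I_1<0.\label{k2}
\end{gather}

\emph{Step 2} -- On $\{|x|^2\le s\}$ define
\[
b=((1+\delta)s-|x|^2)^{-\lambda},\qquad J_2=2d\lambda\Psi_0^-b^k,
\]
and put $J_2=0$ on the rest of $H$. Since $\lambda k=\lambda+2$, on $\{s=1,\ |x|\le1\}$ we have
\begin{equation}\label{inner}
J_2=\frac{2d\lambda(1-|x|^2)}{(1+\delta-|x|^2)^{2+\lambda}}<\frac{2d\lambda}{(1+\delta-|x|^2)^{1+\lambda}}\le\Delta b.
\end{equation}
Next define, on $H$,
\[
\Phi=(2d-2)\Big(\frac{s+|x|^2}{(s+4|x|^2)^2}\Big)^\lambda.
\]
Differentiation gives
\[
\partial_t\Phi=\lambda\Phi\,\frac{s-2|x|^2}{(s+4|x|^2)(s+|x|^2)}.
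\]
This is negative for $2|x|^2>s$. For $s=1$ and $2|x|^2\le1$ we have $\Phi\le2d-2$, and \eqref{k1} and \eqref{inner} yield
\[
\partial_t\Phi\le\lambda(2d-2)(1-|x|^2)<2d\lambda\theta(1+\delta)^{-3}(1-|x|^2)\le\theta J_2.
\]
For $K>0$ put
\[
\uA=\big(\Phi^{1-k}+K(\Psi_0^+)^2\big)^{1/(1-k)},\qquad J_1=\lambda K\Psi_0^+\uA^k.
\]
The function $\uA$ is positive, of class $C^1$ on $H$, and homogeneous of degree $-\lambda$. It equals $\Phi$ on $\{|x|^2\le s\}$. Since $\partial_t\Psi_0=1$,
\begin{equation}\label{ident}
\partial_t\uA+J_1=(\uA/\Phi)^k\partial_t\Phi.
\end{equation}
The preceding estimates show that, for every $K$,
\begin{equation}\label{limA}
\partial_t\uA+J_1-\theta J_2<0\quad\text{on }H.
\end{equation}

\emph{Step 3} -- We extend $b$ to the outer region. Let $\mathsf A(r)$ and $\mathsf J(r)$ be the values of $\uA$ and $J_1$ at $s=1$, $|x|=r$. By homogeneity, $\partial_t\uA=\lambda\mathsf A+\frac r2\mathsf A'$ at such a point. As $K\to\infty$, we have $\mathsf A\to0$ pointwise and boundedly on $(1,r_1]$, and the same is true for the right-hand side of \eqref{ident}. Integration by parts in \eqref{ident} thus gives
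\begin{equation}\label{flux}
\int_1^r\varrho^{d-1}\mathsf J(\varrho)\,d\varrho\longrightarrow\tfrac12\mathsf A(1)=(d-1)\big(\tfrac2{25}\big)^\lambda,
\end{equation}
pointwise and boundedly for $r\in(1,r_1]$.

Put $h(r)=(1+\delta-r^2)^{-\lambda}$ for $r\le1$. Continue $h$ to $[1,r_1]$, with matching value and derivative, by solving
\begin{equation}\label{outer}
r^{1-d}(r^{d-1}h')'=\chi-\theta\mathsf J.
\end{equation}
Here $\chi$ is a continuous positive function whose value at $1$ is the left limit of $r^{1-d}(r^{d-1}h')'$. This limit is positive by \eqref{inner}. Since $\mathsf J(1)=0$, the function $h$ is of class $C^2$. We have
\[
h(r_1)=\delta^{-\lambda}+\int_1^{r_1}r^{1-d}\Big(2\lambda\delta^{-1-\lambda}+\int_1^r\varrho^{d-1}(\chi-\theta\mathsf J)\,d\varrho\Big)dr.
\]
By \eqref{k2} and \eqref{flux}, this is negative if $K$ is large and $\int\chi$ is small. We fix such $K$ and $\chi$.

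Let $r_0\in(1,r_1)$ be the first zero of $h$. Define $b=s^{-\lambda}h(|x|/\sqrt s)$ for $|x|<r_0\sqrt s$, and $b=0$ elsewhere. This agrees with the definition in Step 2. On $\{b>0\}$ we have $s\le Q\le(1+r_0^2)s$, and \eqref{inner} and \eqref{outer} give, for some $c'>0$,
\begin{equation}\label{limB}
-\Delta b-\theta J_1+J_2\le-c'Q^{-1-\lambda}.
\end{equation}
After decreasing $c'$, the left-hand side of \eqref{limA} is also at most $-c'Q^{-1-\lambda}$.

\emph{Step 4} -- We can write $\uA=Q^{-\lambda}p(s/Q)$ with a positive $p\in C^1[0,1]$. Inequalities \eqref{limA} and \eqref{limB} involve only $p$ and $p'$. We may therefore replace $p$ by a positive polynomial close to it in $C^1$, redefine $J_1$ accordingly, and retain both estimates with $c'/2$ in place of $c'$.

Now $\uA$ is smooth on $H$. By homogeneity,
\[
|\Delta\uA|\le CQ^{-1-\lambda}\ \text{ on }H,\qquad|\partial_tb|\le CQ^{-1-\lambda}\ \text{ on }\{b>0\}.
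\]
Choose $\nu_A\le c_0^2\nu$ so small, and $\nu_B$ so large, that $C\nu_A\le c'/4$ and $C/\nu_B\le c'/4$. Set
\[
\uB=\frac b{\nu_B},\qquad\kappa_1=\frac{\lambda K}k,\qquad\kappa_2=\frac{2d\lambda\nu_B^k}k.
\]
Then $J_1$ and $J_2$ have the form stated in the lemma, and
\[
(\partial_t-\nu_B\Delta)\uB=\nu_B^{-1}\partial_tb-\Delta b.
\]
Assertion (3) follows with $c=c'/4$. Assertions (1) and (2) follow from homogeneity.
\end{proof}

\end{document}
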